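\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Model}{\mathrm{M}}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Robust recovery for stochastic block models from held-out edges}
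\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit \emph{robust community recovery} in sparse stochastic block models. Mohanty, Raghavendra \& Wu \cite{MRW24} proved that anywhere above the \emph{Kesten--Stigum (KS) threshold}, and for any constant number of communities, weak recovery is possible in polynomial time after $\Omega(n)$ adversarial edge corruptions. Their proof rests on the theorem of Bordenave, Lelarge \& Massouli\'e \cite{BLM15} on the nonbacktracking spectrum. We ask: \emph{does reaching the KS threshold require controlling the spectrum of a random matrix?} It does not. We give a short, self-contained proof of the full theorem from three ingredients.
\begin{enumerate}
\item Most of the edges are used to build a rescaled distance-$\ell$ matrix $W$, for a constant $\ell$. Above the KS threshold, $W$ has small Frobenius norm and yet preserves the community signal. Both facts are calculations on a Poisson tree.
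\item The remaining edges are held out to score candidate vectors $Wy$, clipped to $[-1,1]$. A Gaussian comparison shows that no candidate overfits these edges.
\item One convex program finds a candidate with a high score. Corruptions barely change any score, so the algorithm never has to locate them.
\end{enumerate}
\end{abstract}

\section{Introduction}

The stochastic block model (SBM) is a basic test case for algorithms that look for hidden structure in sparse data.

\begin{definition}[Informal]
Let $\Model$ be a symmetric $k\times k$ matrix, $\pi$ a distribution on $[k]$, and $d>0$. To sample $(x,G)\sim\SBM_n(\Model,\pi,d)$, give the vertices $i\in[n]$ independent colors $x_i\sim\pi$, and then join each pair $ij$ independently with probability $\Model_{x_ix_j}\cdot d/n$. \emph{Community recovery} asks for a coloring $\wh x$ correlated with $x$, given only the graph (see Definition~\ref{def:weak}).
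\end{definition}

\head{Computational thresholds.}
Decelle, Krzakala, Moore \& Zdeborov\'a \cite{DKMZ11} predicted that recovery becomes tractable at the Kesten--Stigum threshold \cite{KS66}. Algorithms that work everywhere above it were found for two communities in \cite{Mas14,MNS18}, and for more general models in \cite{BLM15,HS17,AS18}. They count walks of length about $\log n$, and a few corrupted edges can change these counts drastically.

\head{Robust algorithms.}
Suppose that an adversary sees $(x,G)$ and then inserts or deletes $\delta n$ edges. Banks, Mohanty \& Raghavendra \cite{BMR21} showed that the model can still be distinguished from an Erd\H{o}s--R\'enyi graph above the KS threshold. Ding, d'Orsi, Nasser \& Steurer \cite{DdNS22} obtained recovery for two communities, and Mohanty, Raghavendra \& Wu \cite{MRW24} for any constant number.

\head{Spectra vs.\ local statistics.}
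The hard step in these results is to rule out spurious solutions. In \cite{DdNS22} it takes a long analysis of truncated random matrices. In \cite{MRW24} it is imported from \cite{BLM15}, whose proof uses the trace method on walks of logarithmic length. The argument of \cite{MRW24} then passes to the Bethe Hessian through the Ihara--Bass formula, enumerates the tree shapes in a product of walk matrices, and repairs the corrupted spectrum with a robust PCA procedure.

We show that none of these steps is needed. A count of the vertices at constant distance narrows the search to a small family of candidates, and a few held-out edges rule out the spurious members of that family. This gives a new proof of the main theorem of \cite{MRW24}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every $(\Model,\pi,d)$ above the KS threshold, there are $\delta>0$ and a polynomial-time algorithm with the following guarantee. With high probability over $(x,G)$, on every graph within $\delta n$ edge changes of $G$, the algorithm returns a coloring that has constant correlation with $x$.
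\end{theorem}

Apart from elementary probability, the proof uses only the four textbook facts listed in Section~\ref{sec:prelim}. It cites no result about block models or random matrices.

\subsection{Related work}

\head{Recent algorithms.}
For two communities, Hopkins, Hua, Mohanty, Rajaraman \& Steurer \cite{HHMRS26} achieve nearly optimal accuracy under corruptions, in nearly linear time. We do not match those guarantees. Their algorithm robustly estimates the second nonbacktracking eigenvector, and its analysis builds on \cite{BLM15}. Chen, Sridharan \& Steurer \cite{CSS26} use the Bethe Hessian for private recovery of two communities. Without corruptions, Dong \& McKenzie \cite{DM26} show that the outlier eigenvectors of the Bethe Hessian reach the KS threshold.

\head{Sources of our ingredients.}
The distance matrix was used for recovery by Stephan \& Massouli\'e \cite{SM19}, following \cite{Mas14}, with $\ell=\Theta(\log n)$. Constant-length walks are the source of robustness in \cite{BMR21,MRW24}. Our planted vector is the martingale of \cite{KS66}, and versions of it appear in \cite{BLM15,MRW24,HHMRS26}.

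Holding out part of the graph is a familiar way to refine or validate an estimate \cite{ABH16,MNS16,HS17,DHSS25}. Uniform bounds over bounded vectors give the robust guarantees of Gu\'edon \& Vershynin \cite{GV16}, well above the threshold. Symmetrization and Gaussian comparison are standard in learning theory \cite{BM02}. Rounding a semidefinite program by random signs in an eigenbasis comes from Nemirovski, Roos \& Terlaky \cite{NRT99}, and clipping the result from Charikar \& Wirth \cite{CW04}.

What we have not found in earlier work is the way these are combined: a Frobenius norm bound and a uniform bound on held-out edges together replace the spectral estimate.

\subsection{Organization}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} states the algorithm and derives the theorem from five lemmas. Sections~\ref{sec:planted}--\ref{sec:rounding} prove those lemmas.

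\section{Technical overview}\label{sec:overview}

For this informal discussion, take two balanced communities $x\in\{\pm1\}^n$ with edge probabilities $(1+\lambda x_ix_j)d/n$ and $\lambda>0$. The KS condition is $\lambda^2d>1$. Split the edges at random into two nearly independent block models $G_1,G_2$ of degrees $d_1,d_2$, with $d_2$ small enough that $\lambda^2d_1>1$.

It is natural to score $u\in[-1,1]^n$ by its quadratic form against the centered adjacency matrix of $G_2$. The expected score is about $\lambda d_2\ip{u,x}^2/n$. Maximizing over the whole cube fails, because the cube is large enough to fit the noise.

\head{A small family of candidates.}
Let $W_{ij}=(\lambda d_1)^{-\ell}$ if $i$ and $j$ are at distance $\ell$ in $G_1$, and $W_{ij}=0$ otherwise. The scaling makes $(Wx)_i$ a nearly unbiased estimate of $x_i$, and its fourth moment turns out to be bounded uniformly in $\ell$. On the other hand, a row of $W$ has about $d_1^\ell$ nonzero entries on average, so
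\[
\|W\|_F^2\approx(\lambda^2d_1)^{-\ell}\,n.
\]
Above the KS threshold this is an arbitrarily small multiple of $n$. Thus the vectors $Wy$ with $\|y\|^2\le n$ form a set of small Gaussian width that contains a good estimate of $x$.

\head{Choosing a candidate.}
Clip each candidate to $[-1,1]^n$. The family does not depend on $G_2$, so the noise in the scores is $O(\sqrt n\,\|W\|_F)$ for all candidates at once. A small multiple of $Wx$ scores $\Omega(n)$, with a constant independent of $\ell$. For large $\ell$, any candidate that scores as well must therefore be correlated with $x$. To find one, we bound the loss from clipping by a quartic penalty. The penalized score is concave in $yy^\top$, so it has a convex relaxation.

\head{Corruptions.}
A small linear number of edge changes alters only a small fraction of the rows of $W$, and so changes every score only slightly. The adversary may influence which candidate is chosen. This does no harm, because the noise bound holds for all of them.

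\section{Preliminaries}\label{sec:prelim}

\head{Stochastic block model notation.}
Fix $k\ge2$, a distribution $\pi$ with $\pi_{\min}>0$, a symmetric nonnegative matrix $\Model$, and $d>0$. As in \cite{MRW24}, we normalize $\Model\pi=\mathbf 1$. Put $\Delta\triangleq d\max_{a,b}\Model_{ab}$, so that all edge probabilities are at most $\Delta/n$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

The matrix $T\triangleq\Model\,\mathrm{diag}(\pi)$ is stochastic and self-adjoint in $L^2(\pi)$. Let $\psi_1=\mathbf 1,\psi_2,\dots,\psi_k$ be an orthonormal eigenbasis in $L^2(\pi)$, with eigenvalues $1=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_k|$. Then
\begin{equation}\label{eq:expand}
\Model_{ab}-1=\sum_{q\ge2}\lambda_q\psi_q(a)\psi_q(b),\qquad \sum_{q\ge2}\psi_q(a)^2=\frac1{\pi_a}-1.
\end{equation}
Write $\lambda\triangleq\lambda_2$ and $s\triangleq\mathrm{sign}(\lambda)$. The model is \emph{above the KS threshold} if $\lambda^2d>1$.

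Let $\sigma\triangleq1/\|\psi_2\|_\infty\le 1$ and $\psi\triangleq\sigma\psi_2$, so that $|\psi|\le1$. We lift these functions to $\R^n$ by $f_q\triangleq(\psi_q(x_i))_{i\in[n]}$ and $f\triangleq\sigma f_2$. For another coloring $\wh x$, define $\wh f_q$ in the same way.

\head{Vector notation.}
Let $\Ball\triangleq\{y\in\R^n:\|y\|^2\le n\}$. The map $\clip$ replaces each coordinate of a vector by the nearest point of $[-1,1]$. We identify a graph with its edge set.

\head{Standard tools.}
We use the following four facts.
\begin{enumerate}
\item \emph{Sudakov--Fernique} \cite[Section 7.2]{Ver18}. If $(U_y)$ and $(U'_y)$ are continuous centered Gaussian processes on a compact set, and $\E(U_y-U_{y'})^2\le\E(U'_y-U'_{y'})^2$ for all $y,y'$, then $\E\max_yU_y\le\E\max_yU'_y$.
\item \emph{Efron--Stein} \cite[Theorem 3.1]{BoLM13}. If $S$ is a function of independent variables, and $S^{(e)}$ is its value after resampling the $e$-th one, then $\Var S\le\frac12\sum_e\E(S-S^{(e)})^2$.
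\item \emph{Limited independence} \cite{ABI86}. In polynomial time one can list a family of vectors in $\{\pm1\}^n$ whose uniformly random member has uniform, $4$-wise independent coordinates.
\item \emph{Convex programming} \cite{GLS88}. A concave quadratic function can be maximized over $\{Y\succeq0:\Tr Y\le n\}$ to additive error $1$ in polynomial time.
\end{enumerate}
We suppress numerical precision. Our estimates have slack linear in $n$, so sufficiently small inverse-polynomial errors are harmless.

\section{Recovery algorithm}\label{sec:algo}

Assume $\lambda^2d>1$, and set
\[
d_1\triangleq\frac{d+\lambda^{-2}}2,\qquad d_2\triangleq d-d_1>0,\qquad \mu\triangleq\lambda d_1,\qquad\theta\triangleq\frac{d_1}{\mu^2}<1.
\]
Note that $\mu^2>d_1>1$. The algorithm has two positive integer parameters $\ell$ and $B$, which are constants chosen below.

For a graph $H$ on $[n]$, define $W_H\in\R^{n\times n}$ by
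\[
(W_H)_{ij}\triangleq\mu^{-\ell}\cdot\mathbf 1[\mathrm{dist}_H(i,j)=\ell]\cdot\mathbf 1[\text{at most $B$ vertices are at distance $\ell$ from $i$ in $H$}].
\]
Every row of $W_H$ has $\ell_1$ norm at most $B$. With $A_H$ the adjacency matrix, let $C_H\triangleq s\,(A_H-\frac{d_2}n\mathbf 1\mathbf 1^\top)$. Define the \emph{score} and the \emph{penalized score} of $z\in\R^n$ by
\[
Q_H(z)\triangleq z^\top C_Hz,\qquad V_H(z)\triangleq Q_H(z)-6\sum_i(\deg_H(i)+d_2)\,z_i^4.
\]

\begin{algorithm}\label{alg}
The input is a graph $\wt G$ on $[n]$.

\head{Phase 1: Splitting the edges.}
Independently put each edge in $\wt G_1$ with probability $d_1/d$, and in $\wt G_2$ otherwise. Write $\wt W\triangleq W_{\wt G_1}$, and write $\wt C,\wt Q,\wt V$ for $C_{\wt G_2},Q_{\wt G_2},V_{\wt G_2}$. Let $\wt w_i\triangleq\deg_{\wt G_2}(i)+d_2$.

\head{Phase 2: Finding a vector with a high score.}
Over $Y\succeq0$ with $\Tr Y\le n$, maximize the concave function
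\[
F(Y)\triangleq\ip{\wt C,Z}-6\sum_i\wt w_iZ_{ii}^2,\qquad\text{where } Z=\wt WY\wt W^\top,
\]
to additive error $1$. Diagonalize the solution as $Y=\sum_{t=1}^nv_tv_t^\top$ with the $v_t$ pairwise orthogonal. For each sign vector $\varepsilon$ in a $4$-wise independent family, form $y=\sum_t\varepsilon_tv_t$ and $\wt u=\clip(\wt Wy)$. Keep the pair $(y,\wt u)$ with the largest $\wt Q(\wt u)$.

\head{Phase 3: Rounding to colors.}
Independently for each $i$, set $\wh x_i=a$ with probability $\pi_a(1+\wt u_i\psi(a))$. Output $\wh x$.
\end{algorithm}

The weights in Phase 3 form a distribution, since $|\wt u_i\psi(a)|\le1$ and $\sum_a\pi_a\psi(a)=0$.

\subsection{Analysis of algorithm}

We measure correlation as in \cite{MRW24}.

\begin{definition}[Weak recovery]\label{def:weak}
Let $X_\Psi\triangleq\sum_{q\ge2}f_qf_q^\top$ and $\wh X_\Psi\triangleq\sum_{q\ge2}\wh f_q\wh f_q^\top$. An algorithm achieves \emph{$\rho$-weak recovery} if
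\[
\ip{\E\wh X_\Psi,X_\Psi}\ge\rho\,\|\E\wh X_\Psi\|_F\,\|X_\Psi\|_F,
\]
where the expectation is over the algorithm's coins.
\end{definition}

For two balanced communities labeled $\pm1$, the inner product $\ip{\wh X_\Psi,X_\Psi}$ is $\ip{\wh x,x}^2$.

\begin{theorem}\label{thm:main}
For every $(\Model,\pi,d)$ above the KS threshold, there are constants $\ell,B$ and $\delta,\kappa>0$ such that the following holds with high probability over $(x,G)\sim\SBM_n(\Model,\pi,d)$. For every $\wt G$ with $|\wt G\triangle G|\le\delta n$, Algorithm~\ref{alg} satisfies
\[
\ip{\wh X_\Psi,X_\Psi}\ge\kappa n^2
\]
with high probability over its coins. In particular, it achieves $\rho$-weak recovery with $\rho=\kappa\pi_{\min}^2/2$.
\end{theorem}

\head{Coupling with independent graphs.}
Think of Phase 1 as tossing one coin for every pair of vertices. The same coins split the uncorrupted graph $G$ into $G_1'$ and $G_2'$. Given $x$, different pairs are independent. For each pair, the joint law of its indicators in $G_1'$ and $G_2'$ is within $O(n^{-2})$ in total variation of the product of its marginals. We can therefore couple $(G_1',G_2')$ with graphs $(G_1,G_2)$ that differ from them on $O(1)$ pairs in expectation, where $G_1$ and $G_2$ are \emph{independent given $x$} and have edge probabilities $\Model_{x_ix_j}d_1/n$ and $\Model_{x_ix_j}d_2/n$. By Markov's inequality, for any fixed $\delta>0$, with high probability
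\begin{equation}\label{eq:couple}
|\wt G_1\triangle G_1|+|\wt G_2\triangle G_2|\le2\delta n\qquad\text{for every $\wt G$ with }|\wt G\triangle G|\le\delta n.
\end{equation}

Write $W\triangleq W_{G_1}$, $Q\triangleq Q_{G_2}$ and $V\triangleq V_{G_2}$. Define the \emph{ideal score}
\[
\ol Q(z)\triangleq\frac{sd_2}n\sum_{i,j}(\Model_{x_ix_j}-1)z_iz_j=\frac{sd_2}n\sum_{q\ge2}\lambda_q\ip{z,f_q}^2,
\]
where the equality is \eqref{eq:expand}. Only the diagonal terms separate it from the expected score, so for every fixed $z$,
\begin{equation}\label{eq:mean}
\big|\E[Q(z)\mid x]-\ol Q(z)\big|\le\Delta\|z\|_\infty^2.
\end{equation}

The first two lemmas concern only the uncorrupted graphs. It is important that $c$ below does not depend on $\ell$.

\begin{lemma}[The planted vector scores well]\label{lem:planted}
There are $\gamma\in(0,1]$ and $c>0$, depending only on $(\Model,\pi,d)$, such that for every $\ell$ there is a $B$ for which, with high probability,
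\[
\|W\|_F^2\le2\theta^\ell n\qquad\text{and}\qquad V(\gamma Wf)\ge cn.
\]
\end{lemma}

\begin{lemma}[No candidate overfits]\label{lem:noise}
With high probability, every $u=\clip(Wy)$ with $y\in\Ball$ satisfies
\[
Q(u)\le\ol Q(u)+8\sqrt{\Delta n}\,\|W\|_F+n^{2/3}.
\]
\end{lemma}

\begin{lemma}[Corruptions barely change scores]\label{lem:stable}
For all $\ell,B$ and $\eta>0$ there is a $\delta>0$ such that, with high probability, the following holds for every $\wt G$ with $|\wt G\triangle G|\le\delta n$.
\begin{enumerate}
\item For all $y\in\R^n$, the vectors $u=\clip(Wy)$ and $\wt u=\clip(\wt Wy)$ satisfy $|\wt Q(\wt u)-Q(u)|\le\eta n$ and $|\ol Q(\wt u)-\ol Q(u)|\le\eta n$.
\item For all $y\in[-1,1]^n$, we have $|\wt V(\wt Wy)-V(Wy)|\le\eta n$.
\end{enumerate}
\end{lemma}

The last two lemmas hold for any input graph and any $x$.

\begin{lemma}[Phase 2]\label{lem:opt}
The pair $(y,\wt u)$ has $y\in\Ball$ and $\wt Q(\wt u)\ge\max_{y'\in\Ball}\wt V(\wt Wy')-1$.
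\end{lemma}

\begin{lemma}[Phase 3]\label{lem:round}
With high probability over the coins of Phase 3,
\[
\ip{\wh X_\Psi,X_\Psi}\ge\frac{\sigma^2n}{d_2}\,\ol Q(\wt u)-o(n^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma,c$ from Lemma~\ref{lem:planted}, and let $\eta=c/10$. Choose $\ell$ with $8\sqrt{2\Delta\theta^\ell}\le\eta$, then $B$ from Lemma~\ref{lem:planted}, and then $\delta$ from Lemma~\ref{lem:stable}. Let $\mathcal E$ be the event that the conclusions of Lemmas~\ref{lem:planted}--\ref{lem:stable} all hold.

On $\mathcal E$, consider any $\wt G$ with $|\wt G\triangle G|\le\delta n$. Let $(y,\wt u)$ be the output of Phase 2, and put $u=\clip(Wy)$. Since $\gamma f\in[-1,1]^n\subseteq\Ball$,
\begin{align*}
\ol Q(\wt u)&\ge\ol Q(u)-\eta n&&\text{(Lemma~\ref{lem:stable})}\\
&\ge Q(u)-2\eta n-o(n)&&\text{(Lemma~\ref{lem:noise} and the bound on $\|W\|_F$)}\\
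&\ge\wt Q(\wt u)-3\eta n-o(n)&&\text{(Lemma~\ref{lem:stable})}\\
&\ge\wt V(\gamma\wt Wf)-3\eta n-o(n)&&\text{(Lemma~\ref{lem:opt})}\\
&\ge V(\gamma Wf)-4\eta n-o(n)&&\text{(Lemma~\ref{lem:stable})}\\
&\ge cn/2&&\text{(Lemma~\ref{lem:planted}).}
\end{align*}
Lemma~\ref{lem:round} now gives $\ip{\wh X_\Psi,X_\Psi}\ge\kappa n^2$ with $\kappa=\sigma^2c/(4d_2)$. The event $\mathcal E$ covers all $\wt G$ at once and has probability $1-o(1)$. By Markov's inequality, $\Pr[\mathcal E\mid x,G]=1-o(1)$ with high probability over $(x,G)$. This proves the first claim.

The matrices $X_\Psi$ and $\wh X_\Psi$ are positive semidefinite, and by \eqref{eq:expand} their traces are at most $n/\pi_{\min}$. So their inner product is always nonnegative, and their Frobenius norms are at most $n/\pi_{\min}$. Hence
\[
\ip{\E\wh X_\Psi,X_\Psi}\ge\kappa n^2/2\ge\rho\,\|\E\wh X_\Psi\|_F\,\|X_\Psi\|_F.\qedhere
\]
\end{proof}

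\section{The score of the planted vector}\label{sec:planted}

In this section we prove Lemma~\ref{lem:planted} by a calculation on the local limit of $G_1$.

\subsection{Moments on the tree}

Let $\mathcal T$ be the random tree whose root $o$ has color $x_o\sim\pi$, and in which a vertex of color $a$ has $\mathrm{Poisson}(d_1T_{ab})$ children of color $b$, independently for each $b$. Let $N_\ell$ be the number of vertices at depth $\ell$, and let
\[
\xi_\ell\triangleq\mu^{-\ell}\sum_{v\text{ at depth }\ell}\psi(x_v).
\]
Write $\E_a$ for expectation given $x_o=a$. Since $T\mathbf 1=\mathbf 1$ and $d_1T\psi=\mu\psi$, we have $\E_aN_\ell=d_1^\ell$ and $\E_a\xi_\ell=\psi(a)$.

\begin{lemma}\label{lem:tree}
Let $K\triangleq4/(1-\theta)$. Then $\E\xi_\ell^4\le24K^4$ for every $\ell$.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that
\[
\log\E_ae^{t\xi_\ell}\le t\psi(a)+Kt^2\qquad\text{for all $a$ and all }|t|\le1/K.
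\]
This is clear for $\ell=0$. For the inductive step, put $\tau=t/\mu$ and $m_b=\tau\psi(b)+K\tau^2$. Then $|\tau|\le1/K$ and $|m_b|\le2|\tau|\le1/2$, so $e^{m_b}-1\le m_b+4\tau^2$. The variable $\mu\xi_{\ell+1}$ is a Poisson sum of independent copies of $\xi_\ell$, one for each child of the root. Therefore
\begin{align*}
\log\E_ae^{t\xi_{\ell+1}}=d_1\sum_bT_{ab}\big(\E_be^{\tau\xi_\ell}-1\big)
&\le d_1\sum_bT_{ab}\big(\tau\psi(b)+(K+4)\tau^2\big)\\
&=t\psi(a)+\theta(K+4)t^2.
\end{align*}
Since $\theta(K+4)\le\theta K+4=K$, the induction is complete. Taking $t=\pm1/K$ gives $\E\cosh(\xi_\ell/K)\le e^{2/K}\le2$. The lemma follows from $\cosh v\ge1+v^4/24$.
\end{proof}

\subsection{From the tree to the graph}

We need the usual law of large numbers for neighborhoods of constant radius (see, e.g., \cite{BLM15}). We include its proof.

\begin{fact}\label{fact:local}
Fix $\ell$ and a bounded function $\varphi$ of rooted colored graphs. The average over $i\in[n]$ of $\varphi$ on the radius-$\ell$ ball around $i$ in $G_1$ converges in probability to the expectation of $\varphi$ on $\mathcal T$ cut off at depth $\ell$.
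\end{fact}

\begin{proof}
Condition on $x$, whose color classes have sizes $(\pi_b+o(1))n$ with high probability. Run breadth-first search to depth $\ell$ from two uniformly random vertices, revealing only the edges that lead to undiscovered vertices. The expected number of discovered vertices is $O(1)$. A vertex of color $a$ thus finds $\mathrm{Bin}((\pi_b+o(1))n,\,d_1\Model_{ab}/n)$ new neighbors of color $b$, and this law tends to $\mathrm{Poisson}(d_1T_{ab})$. Each unrevealed pair of discovered vertices is an edge with probability $O(1/n)$, so with high probability there is no such edge. Hence the two balls converge in law to independent copies of the tree. The average in the statement therefore has the claimed limiting mean and has variance $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planted}]
Let $g\triangleq Wf$. The coordinate $g_i$ and the norm of the $i$-th row of $W$ are bounded by $B$, and both are functions of the colored radius-$\ell$ ball around $i$. By Fact~\ref{fact:local}, in probability,
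\begin{align*}
\tfrac1n\|W\|_F^2&\to\mu^{-2\ell}\,\E\big[N_\ell\mathbf 1_{N_\ell\le B}\big]\le\theta^\ell,\\
\tfrac1n\textstyle\sum_ig_i^4&\to\E\big[\xi_\ell^4\mathbf 1_{N_\ell\le B}\big]\le24K^4,\\
\tfrac1n\ip{g,f_q}&\to\E\big[\xi_\ell\mathbf 1_{N_\ell\le B}\,\psi_q(x_o)\big].
\end{align*}
The first line gives the bound on $\|W\|_F$. As $B\to\infty$, dominated convergence shows that the last limit tends to $\E[\psi(x_o)\psi_q(x_o)]=\sigma\mathbf 1[q=2]$. Put $r\triangleq|\lambda|\sigma^2$. We can thus fix $B$ so that $\ol Q(g)\ge\frac34d_2rn$ with high probability.

Now condition on $(x,G_1)$, and let $\gamma\in(0,1]$. The quantity $V(\gamma g)$ is an affine function of the independent edge indicators of $G_2$, with coefficients $O(B^4)$. So its variance is $O(n)$. Since $\Model\pi=\mathbf 1$, with high probability over $x$ every vertex has expected degree $d_2+o(1)$ in $G_2$. By \eqref{eq:mean} and Chebyshev's inequality, with high probability,
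\[
V(\gamma g)=\gamma^2\,\ol Q(g)-12\gamma^4d_2\sum_ig_i^4\pm o(n)\ge d_2\gamma^2\Big(\tfrac34r-288K^4\gamma^2\Big)n-o(n).
\]
Take $\gamma^2=r/(1200K^4)$ and $c=d_2\gamma^2r/2$. Neither depends on $\ell$ or $B$.
\end{proof}

\begin{remark}
These constants give $\kappa=\lambda^2\sigma^6/(9600K^4)$, where $\sigma^2\ge\pi_{\min}$. If $\lambda^2d=1+\epsilon$ with $\epsilon\le1$, then $K=O(1/\epsilon)$ and $\rho=\Omega(\lambda^2\pi_{\min}^5\epsilon^4)$. The correlation is thus polynomial in the distance to the threshold.
\end{remark}

\section{A uniform bound on the held-out edges}\label{sec:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Condition on $(x,G_1)$. Then $W$ is fixed, and the entries $A_{ij}$, $i<j$, of the adjacency matrix of $G_2$ are independent. Write $u=\clip(Wy)$, and let
\[
S\triangleq\max_{y\in\Ball}\;2s\sum_{i<j}(A_{ij}-\E A_{ij})\,u_iu_j.
\]
By \eqref{eq:mean}, $Q(u)\le\ol Q(u)+S+\Delta$ for all $y\in\Ball$. Resampling one $A_{ij}$ changes it with probability at most $2\Delta/n$, and changes $S$ by at most $2$. Efron--Stein gives $\Var S\le2\Delta n$. By Chebyshev's inequality, it is enough to prove $\E S\le8\sqrt{\Delta n}\,\|W\|_F$.

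We first symmetrize. Let $\varepsilon_{ij}$ be independent uniform signs, and let $h_{ij}$ be independent standard Gaussians. Then
\[
\E S\le4\,\E\max_{y\in\Ball}\sum_{ij\in G_2}\varepsilon_{ij}u_iu_j\le4\sqrt2\;\E\max_{y\in\Ball}\sum_{ij\in G_2}h_{ij}u_iu_j.
\]
The first step replaces $\E A$ by an independent copy $A'$ using Jensen's inequality, multiplies the symmetric variables $A_{ij}-A'_{ij}$ by $\varepsilon_{ij}$, and splits the maximum in two. The second writes $h_{ij}=\varepsilon_{ij}|h_{ij}|$ and uses Jensen's inequality with $\E|h_{ij}|\ge1/\sqrt2$.

Now fix $G_2$, and let $D$ be its diagonal degree matrix. Clipping is $1$-Lipschitz with values in $[-1,1]$. So for $u'=\clip(Wy')$,
\[
\sum_{ij\in G_2}(u_iu_j-u_i'u_j')^2\le2\sum_iD_{ii}(u_i-u_i')^2\le2\,\|D^{1/2}W(y-y')\|^2.
\]
Apply Sudakov--Fernique with the linear process $\sqrt2\,\ip{h',D^{1/2}Wy}$, where $h'\sim N(0,I_n)$. This gives
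\[
\E_h\max_{y\in\Ball}\sum_{ij\in G_2}h_{ij}u_iu_j\le\sqrt{2n}\;\E_{h'}\|W^\top D^{1/2}h'\|\le\sqrt{2n}\,\|D^{1/2}W\|_F.
\]
Finally, $\E D_{ii}\le\Delta$, so $\E\|D^{1/2}W\|_F\le\sqrt\Delta\,\|W\|_F$. Combining these bounds gives the estimate on $\E S$.
\end{proof}

\section{Robustness to corruptions}\label{sec:stable}

For $S\subseteq[n]$, let $\vol(S)$ be $|S|$ plus the number of edges of $G_1$ meeting $S$ plus the number of edges of $G_2$ meeting $S$.

\begin{lemma}\label{lem:small}
For every $\alpha\in(0,1)$ there is a $\beta\in(0,\alpha/2]$ such that, with high probability, every $S$ with $|S|\le\beta n$ has $\vol(S)\le\alpha n$.
\end{lemma}

\begin{proof}
Given $x$, the number $L=\vol(S)-|S|$ is a sum of independent indicators with mean at most $\Delta\beta n$. Hence $\E e^L\le e^{2\Delta\beta n}$, and $\Pr[L\ge\alpha n/2]\le e^{(2\Delta\beta-\alpha/2)n}$. There are at most $(e/\beta)^{\beta n}$ sets $S$, so a union bound succeeds when $\beta$ is small enough.
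\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $R$ be the set of rows on which $W$ and $\wt W$ differ. We first show that for any $\alpha\in(0,1)$, a small enough $\delta\le\alpha$ ensures, with high probability, that $\vol(R)\le\alpha n$ for every $\wt G$ with $|\wt G\triangle G|\le\delta n$.

Let $S_0$ be the set of endpoints of edges in $\wt G_1\triangle G_1$. By \eqref{eq:couple}, $|S_0|\le4\delta n$. Let $S_t$ be the set of vertices within distance $t$ of $S_0$ in $G_1$. If $i\notin S_\ell$, then breadth-first search from $i$ to depth $\ell$ is the same in both graphs. Thus $R\subseteq S_\ell$. Since $|S_{t+1}|\le\vol(S_t)$, applying Lemma~\ref{lem:small} $\ell+1$ times gives $\vol(S_\ell)\le\alpha n$ once $\delta$ is small enough.

Each comparison in the lemma involves two vectors in $[-B,B]^n$ that agree outside $R$. The functions $Q$, $\ol Q$ and $V$ are polynomials of degree at most $4$. In each of them, the monomials involving a coordinate in $R$ have total absolute coefficient $O(\vol(R))$. By \eqref{eq:couple}, the polynomials $\wt Q-Q$ and $\wt V-V$ have total absolute coefficient $O(\delta n)$. All three differences are therefore $O(B^4\alpha n)$, with an implied constant depending only on $\Delta$. Choose $\alpha$ so that this is at most $\eta n$.
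\end{proof}

\section{Rounding algorithm}\label{sec:rounding}

It remains to analyze the two rounding steps: from a matrix to a vector, and from a vector to a coloring.

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
For $y'\in\Ball$, the matrix $y'y'^\top$ is feasible and $F(y'y'^\top)=\wt V(\wt Wy')$. So it suffices to show that a uniformly random member $\varepsilon$ of the family gives $y\in\Ball$ and $\E\wt Q(\wt u)\ge F(Y)$.

The $v_t$ are orthogonal, so $\|y\|^2=\Tr Y\le n$ for every $\varepsilon$. Put $z=\wt Wy$. By $4$-wise independence, $\E zz^\top=Z$ and $\E z_i^4\le3Z_{ii}^2$. For all $i,j$,
\[
|z_iz_j-\wt u_i\wt u_j|\le z_i^4+z_j^4.
\]
Indeed, the left side vanishes if $\max(|z_i|,|z_j|)\le1$, and otherwise it is at most $|z_iz_j|\le\max(|z_i|,|z_j|)^4$. Since $\wt C$ is symmetric and $\sum_j|\wt C_{ij}|\le\wt w_i$, we conclude that
\[
\E\wt Q(\wt u)\ge\E\wt Q(z)-2\sum_i\wt w_i\,\E z_i^4\ge\ip{\wt C,Z}-6\sum_i\wt w_iZ_{ii}^2=F(Y).\qedhere
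\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The coordinates of $\wh f_2$ are independent and bounded, with means
\[
\sum_a\pi_a\big(1+\wt u_i\psi(a)\big)\psi_2(a)=\sigma\wt u_i.
\]
By Chebyshev's inequality, with high probability $\ip{\wh f_2,f_q}=\sigma\ip{\wt u,f_q}\pm o(n)$ for all $q$. Using $|\lambda_q|\le1$ in the last step,
\[
\ip{\wh X_\Psi,X_\Psi}=\sum_{p,q\ge2}\ip{\wh f_p,f_q}^2\ge\sigma^2\sum_{q\ge2}\ip{\wt u,f_q}^2-o(n^2)\ge\frac{\sigma^2n}{d_2}\,\ol Q(\wt u)-o(n^2).\qedhere
\]
\end{proof}

\end{document}
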